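\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\title{\bf Fundamental Groups of All Components of Spaces of Commuting Elements}
\author{Claude}
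\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fundamental group of every component of the space of commuting $n$-tuples in an arbitrary compact Lie group. For a simply connected simple group, a component that is not a single conjugacy class is simply connected, apart from one family in $E_7$ and one in $E_8$ whose fundamental group has order two.
\end{abstract}

\section{Introduction}

Let $G$ be a compact Lie group. This paper concerns the fundamental groups of the components of
$$M_n(G):=\Hom(\Z^n,G)\subset G^n.$$
Torres-Giese and Sjerve \cite{TS} found them for $SO(3)$, $SU(2)$ and $U(2)$. The component of the trivial tuple has fundamental group $\pi_1(G)^n$, and the remaining components for $SO(3)$ have fundamental group $Q_8$. G\'omez, Pettet and Souto \cite{GPS} extended the first statement to all compact $G$. Using examples from \cite{ACG,KS}, in which the component is a single conjugacy class, they also showed that it fails for other components. Later work allows torsion in the source when $G$ is a product of unitary, special unitary and symplectic groups \cite{AG}, or studies $\pi_2$ of the trivial component \cite{AGG}. Here we treat every component, for every $n$ and every compact $G$, connected or not.

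Put $\Gamma=\Z^n$, fix $\rho\in M_n(G)$, and let $X$ be its component. The universal cover of the identity component $G^0$ is $\fz\times K$, where $\fz$ is a vector group and $K$ is compact and simply connected. Conjugation by $\rho$ makes $\Gamma$ act on $\fz$, on $K$ and on $\pi_1(G)\subset\fz\times Z(K)$. Let $S$ be a maximal torus of the fixed group $K^\Gamma$, and let $L=Z_K(S)$. Choose representatives $K_1,\dots,K_s$ of the $\Gamma$-orbits of simple factors of $K$, and let $\Gamma_i\cong\Z^n$ be the stabilizer of $K_i$.

\begin{definition}\label{def}
Let $\Gamma$ act on a simply connected simple compact group $K$.
\begin{enumerate}
\item The action is \emph{rigid} if $K^\Gamma$ is finite.
\item Suppose that $K$ is $SU(\ell)$, $Sp(\ell)$ or $Spin(\ell)$ and that $\Gamma$ acts through conjugation by unitary, symplectic or orthogonal matrices. Their commutators are scalars and define an alternating form $\omega:\Gamma\times\Gamma\to U(1)$. We write $m^2$ for the index of its radical $\rad\omega$, and $e$ for the order of $\omega$.
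\item Suppose that $K$ is $E_7$ or $E_8$. Let $R\cong SU(2)$ be a root subgroup, $S\subset R$ a circle, and $H=Z_K(R)$, so that $H$ is $Spin(12)$ or $E_7$ respectively. Let $F_0$ be the abelian group generated by the $2$-torsion $T_H[2]$ of a maximal torus $T_H\subset H$ and an element $f\in H$ that inverts $T_H$. The action is \emph{special} if, for some such choices, it is conjugation by elements that together with $S$ and $Z(K)$ generate $SF_0$.
\end{enumerate}
\end{definition}

The group $F_0/Z(H)$ is $\Z_2^5$ for $K=E_7$ and $\Z_2^7$ for $K=E_8$. So special actions exist exactly when $n\ge5$ and $n\ge7$ respectively.

\begin{theorem}\label{main}
For every compact Lie group $G$, every $n\geq1$ and every $\rho\in M_n(G)$, the inclusion $X\subset G^n$ induces an exact sequence
$$1\to W_1\times\dots\times W_s\to\pi_1(X)\to I\to1,$$
where $I\subset\pi_1(G)^n$ is the group of cocycles $\Gamma\to\pi_1(G)$ that become coboundaries in $L/S$. If the action of $\Gamma_i$ on $K_i$ is rigid, then $W_i=K_i^{\Gamma_i}$. If it is not rigid, then $W_i$ is a direct factor of $\pi_1(X)$ and
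$$W_i=\begin{cases}
\Z_{m/e}&\text{if $K_i=SU(\ell)$ and the action is inner,}\\
\Z_2&\text{if $K_i=Spin(\ell)$ and $m\ge8$,}\\
\Z_2&\text{if $K_i$ is $E_7$ or $E_8$ and the action is special,}\\
1&\text{in all other cases.}
\end{cases}$$
If none of the actions is rigid, then $\pi_1(X)\cong W_1\times\dots\times W_s\times I$.
\end{theorem}

When there are rigid factors, the extension is given by Theorem~\ref{formula}; we do not list the finite groups $K_i^{\Gamma_i}$ that occur. For the trivial tuple we have $L=S$ and $W_i=1$, which is the theorem of \cite{GPS}. Below, $\mu_k$ is the group of $k$-th roots of unity.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $G$ be connected, simply connected and simple. If $Z_G(\rho)$ is finite, then $\pi_1(X)=Z_G(\rho)$. If $\rho$ is special, then $\pi_1(X)=\Z_2$. Otherwise $X$ is simply connected.
\item Let $G=SO(\ell)$, $\ell\ge3$. If $\rho$ is a sum of $\ell$ distinct real characters, then $\pi_1(X)$ is the preimage in $Spin(\ell)$ of the diagonal matrices. Otherwise $\pi_1(X)=\Z_2^n$.
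\item Let $G=PU(\ell)$ and $m<\ell$. Then
$$\pi_1(X)\cong\Z_{m/e}\times\{c\in\Hom(\Z^n,\mu_\ell):c^{\ell/m}\text{ is trivial on }\rad\omega\}.$$
\item If $n\le3$ and no factor is rigid, then $\pi_1(X)\to\pi_1(G)^n$ is injective. This fails for $n=4$ and $G=PU(8)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The description of a component by means of the torus $S$ is due, for connected groups, to Borel, Friedman and Morgan \cite{BFM} and to Kac and Smilga \cite{KS}. We combine it with the conjugation map used in \cite{B,GPS} and with the covering argument of \cite{Go,TS}. Reflections attached to non-toral abelian subgroups are studied in \cite{BFM,Y}.
\end{remark}

\begin{remark}
We compute $W_i$ as a quotient $N/N^+$ modelled on the Whitehead group of an isotropic algebraic group (see \cite{Gi}). For instance, $\mu_m/\mu_e$ is also $SK_1$ of a totally ramified graded division algebra with degree zero part $\C$ \cite{HW}. Likewise Proposition~\ref{roots}(3) has an analogue in \cite{BT}, and Lemma~\ref{list} has one in \cite{T}. The proofs do not use these analogies.
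\end{remark}

Section 2 describes the components. Section 3 gives a formula for their fundamental groups and reduces Theorem~\ref{main} to a statement about simple groups. That statement is proved for the classical groups in Section 4 and for the exceptional groups in Section 5.

\section{The Spaces $M_n(G)$}

If $\Gamma$ acts on a Lie group $\cG$, let $Z^1(\Gamma,\cG)\subset\cG^n$ be the space of maps $c:\Gamma\to\cG$ with $c(\gamma\gamma')=c(\gamma)\gamma(c(\gamma'))$. The group $\cG$ acts on it by $(g\cdot c)(\gamma)=gc(\gamma)\gamma(g)^{-1}$. We denote the coboundary of $g$ by $\kappa(g)$, so that
$$\kappa(g)(\gamma)=g\gamma(g)^{-1}.$$
For a subset $Y\subset\cG$, the notation $\kappa(g)\in Y$ means that all values of $\kappa(g)$ lie in $Y$.

The map $c\mapsto c\rho$ identifies the component of the trivial cocycle in $Z^1(\Gamma,G^0)$ with $X$. Let $X(K)$ be the component of the trivial cocycle in $Z^1(\Gamma,K)$, and put
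$$W(K)=\pi_1(X(K)).$$
A path of cocycles in $G^0$ starting at the trivial one lifts to a path of cocycles in $\fz\times K$, because $\pi_1(G)$ is discrete. So $Z^1(\Gamma,\fz)\times X(K)$ is a component of the preimage of $X$ in the universal cover of $(G^0)^n$. Hence $W(K)$ is the kernel of $\pi_1(X)\to\pi_1(G)^n$. Every action of $\Gamma$ on a compact simply connected group $K$ arises in this way, with $G=\Aut(K)$.

Consider the torus $\cA=\Hom(\Gamma,S)\subset X(K)$. For $y\in\cA$ we may \emph{twist} the action, letting $\gamma$ act by $g\mapsto y(\gamma)\gamma(g)y(\gamma)^{-1}$. The fixed group of the twisted action is the stabilizer $K_y$. The action on $L$ does not change, so $S$ is a maximal torus of every $K_y$. The map $c\mapsto cy$ identifies the cocycles of the twisted action with those of the original one.

\begin{proposition}\label{component}
$X(K)=K\cdot\cA$.
\end{proposition}
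\begin{proof}
The set $K\cdot\cA$ is compact and connected. We must show that it is open, and by twisting it suffices to show that it is a neighbourhood of the trivial cocycle.

Let $x_1,\dots,x_n\in\cG=\Aut(K)$ be the images of the generators. A cocycle near the trivial one gives a commuting tuple $(u_ix_i)$ with each $u_i$ near $1$. Apply the slice theorem to the conjugation action of $\cG$ at $x_1$. After conjugating by an element near $1$, we have $u_1\in Z_\cG(x_1)$ and $Z_\cG(u_1x_1)\subset Z_\cG(x_1)$. The whole tuple then lies in $Z_\cG(x_1)$. Repeat this inside $Z_\cG(x_1)$ with $x_2$, and so on. In the end the $u_i$ commute with all the $x_j$, and hence with each other. Their logarithms are commuting elements of $\fk^\Gamma$, where $\fk$ is the Lie algebra of $K$. They can therefore be conjugated into the Lie algebra $\fs$ of $S$ by an element of $K^\Gamma$.
\end{proof}

We will use the groups
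$$N=\{g\in N_K(S):\kappa(g)\in S\},\qquad N^\sharp=\{g\in N_K(S):\kappa(g)\in Z(K)S\},$$
and $N_L=N\cap L$. The group $N$ acts on $\cA$ by the affine maps $g\cdot y=(gyg^{-1})\kappa(g)$. In particular $N_L$ acts by translations, and $\kappa$ is a homomorphism on $N_L$.

Let $\Phi$ be the set of nontrivial weights of $S$ on $\fk\otimes\C$, with weight spaces $\fk_\alpha$. A \emph{root line} is a nonzero eigenspace $a$ of $\Gamma$ in some $\fk_\alpha$, $\alpha\in\Phi$. Let $\chi$ be its character. As $\Gamma$ is free, there is a $y\in\cA$ with $\alpha\circ y=\chi^{-1}$. For every such $y$, the space $a$ is a root space of $K_y^0$. So $a$ is indeed a line, and it determines a root homomorphism $SU(2)\to K_y^0$ with coroot $\alpha^\vee\in\pi_1(S)$.

The image $w_a$ of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ is the \emph{Weyl element} of $a$. Modulo $S$ it depends only on $a$. It acts on $\fs$ as the reflection $s_\alpha$ and it fixes $y$, so it lies in $N$.

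\begin{definition}
$N^+$ is the subgroup of $N$ generated by $S$ and all the $w_a$.
\end{definition}

The group $N^\sharp$ permutes the root lines, so it normalizes $N^+$. Twisting changes none of $N^+$, $N$ and $N^\sharp$.

\begin{proposition}\label{roots}
\begin{enumerate}
\item If $\alpha,k\alpha\in\Phi$ and $k>1$, then $k=2$.
\item $N_K(S)=N^+L$. In particular $N=N^+N_L$.
\item The coroots $\alpha^\vee$ generate $\pi_1(S)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The number $\alpha((k\alpha)^\vee)=2/k$ is an integer.

(2) The reflections $s_\alpha$ preserve $\Phi$, so $N^+$ is transitive on the chambers that $\Phi$ cuts out in $\fs$. An element of $N_K(S)$ that preserves a chamber fixes a vector in it. The centralizer of that vector is connected and has the same Lie algebra as $L$, so it is $L$.

(3) Regard $\pi_1(S)$ as a lattice in $\fs$. Let $\Omega$ be the affine group generated by this lattice and the $s_\alpha$, and let $\Omega'$ be the subgroup generated by the coroots and the $s_\alpha$. Both preserve the family of hyperplanes $\alpha=k$, where $\alpha\in\Phi$ and $k\in\Z$. The group $\Omega'$ contains the reflections in these hyperplanes, so it is transitive on the complementary regions.

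Each region lies in a closed alcove of a maximal torus of $K$. Since $K$ is simply connected, distinct points of a closed alcove have non-conjugate exponentials. So an element of $\Omega$ that preserves a region is the identity. Hence $\Omega=\Omega'$, and comparing translations gives the claim.
\end{proof}

\section{Fundamental Group of $M_n(G)$}

For $c\in Z^1(\Gamma,\pi_1(G))$ let $\bar c$ be its component in $Z(K)$. Put
$$\widehat N=\{(g,c)\in N_K(S)\times Z^1(\Gamma,\pi_1(G)):\bar c\,\kappa(g)\in S\}.$$
This is a subgroup of the direct product. It contains $N$ as the set of pairs with $c$ trivial.

\begin{theorem}\label{formula}
$\pi_1(X)\cong\widehat N/N^+$, and the map to $\pi_1(G)^n$ is $(g,c)\mapsto c$. In particular $W(K)\cong N/N^+$.
\end{theorem}
\begin{proof}
Let $\cA'=Z^1(\Gamma,\fz)\times\cA$. The group $\widehat N$ acts freely and properly on $K\times\cA'$ by
$$(g,c)(h,y)=(hg^{-1},c(g\cdot y)).$$
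It contains the cocycles with values in $\pi_1(G)\cap\fz$, and these form a lattice in $Z^1(\Gamma,\fz)$. So the quotient $Y$ is a closed manifold. By Proposition~\ref{component}, $(h,y)\mapsto h\cdot y$ induces a surjection $p:Y\to X$.

Suppose that $p[h,y']=p[1,y]$, so that $c(h\cdot y')=y$ for some $c\in Z^1(\Gamma,\pi_1(G))$. Then $S$ and $hSh^{-1}$ are maximal tori of $K_y$. Hence $h=h_0g$ with $h_0\in K_y^0$ and $g\in N_K(S)$. It follows that $(g,c)\in\widehat N$ and $[h,y']=[h_0,y]$. Thus every fibre of $p$ is a $K$-translate of a connected submanifold $K_y^0/N_{K_y^0}(S)$.

Let $\Pi\subset\pi_1(Y)$ be the normal subgroup generated by the loops in the fibres. We claim that $\pi_1(X)=\pi_1(Y)/\Pi$. The space $X$ is semialgebraic, so covering theory applies to it. Since $p$ is proper with connected fibres, connected coverings of $X$ pull back to connected coverings, and $p_*$ is onto. Clearly $\Pi\subset\ker p_*$. The covering of $Y$ defined by $\Pi$ is trivial on a tubular neighbourhood of each fibre. Hence it is trivial on the sets $p^{-1}(U)$, for $U$ in some open cover of $X$. Its transition functions are constant on fibres, so it is pulled back from $X$. This proves the claim.

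Let $\mathfrak a$ be the universal cover of $\cA'$. Let $E$ be the group of pairs consisting of an element of $\widehat N$ and a lift of its action to $\mathfrak a$. Then $Y=(K\times\mathfrak a)/E$, so $\pi_1(Y)=\pi_0(E)$. The identity component of $\widehat N$ is $S$, because $L^\Gamma$ has Lie algebra $\fs$. So $\pi_0(E)$ is an extension of $\widehat N/S$ by the group of translations $\Lambda=\Hom(\Gamma,\pi_1(S))$.

The loops in the fibre through $[1,y]$ give the lifts of elements of $N_{K_y^0}(S)$ that fix a chosen point $v\in\mathfrak a$ over $y$. The Weyl group of $K_y^0$ is generated by reflections. Therefore the image of $\Pi$ in $\widehat N/S$ is $N^+/S$.

It remains to show that $\Lambda\subset\Pi$. Let $a$ be a root line of weight $\alpha$ and character $\chi$, and let $v$ lie over a point $y\in\cA$ with $\alpha\circ y=\chi^{-1}$. For $\varphi\in\Hom(\Gamma,\Z)$, the point $v+\frac12\varphi\alpha^\vee$ also lies over such a point. The lifts of $w_a$ that fix these two points belong to $\Pi$, and they differ by the translation $\varphi\alpha^\vee$. These translations generate $\Lambda$ by Proposition~\ref{roots}(3).

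Finally, $(g,c)$ multiplies $h\cdot y$ by $c$. This identifies the map to $\pi_1(G)^n$.
\end{proof}

Call $K'$ \emph{admissible} if it is the universal cover of a connected semisimple subgroup of $K$ that is stable under $\Gamma$ and normalized by $S$. We write $N(K')$ for the group $N$ of the induced action on $K'$.

\begin{lemma}\label{sub}
\begin{enumerate}
\item $W(K)=\prod_iW(K_i)$, where $K_i$ carries the action of $\Gamma_i$.
\item Let $K'$ be admissible. The identity component $S'$ of the preimage of $S$ is a maximal torus of $K'^{\,\Gamma}$, and $N^+(K')$ maps into $N^+$. So if $W(K')=1$, then $N(K')$ maps into $N^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $\Gamma$ permutes the $k$ simple factors transitively. A cocycle is freely determined by the $K_1$-components of its restriction to $\Gamma_1$ and of its values on representatives of the nontrivial cosets of $\Gamma_1$. Thus $Z^1(\Gamma,K)\cong Z^1(\Gamma_1,K_1)\times K_1^{k-1}$.

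(2) The algebra $\fk'^{\,\Gamma}$ is an ideal in $\fs+\fk'^{\,\Gamma}$, of which $\fs$ is a Cartan subalgebra. This gives the first claim. A root line of $K'$ is stable under $S$, so it is a root line of $K$.
\end{proof}

Note that $N(K')$ contains every $\Gamma$-fixed element of $K'$ that commutes with $S'$. Sections 4 and 5 prove the following statement.

\begin{proposition}\label{simple}
For a non-rigid action on a simple $K$, the group $W(K)$ is the one listed in Theorem~\ref{main}, and it is a retract of $N^\sharp/N^+$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{sub}(1), the kernel of $\pi_1(X)\to\pi_1(G)^n$ is the product of the groups $W_i=W(K_i)$. For a rigid action we have $S=N^+=1$ and $N=K_i^{\Gamma_i}$. The other $W_i$ are given by Proposition~\ref{simple}. By Theorem~\ref{formula} and Proposition~\ref{roots}(2), the image consists of the $c$ with $\bar c\,\kappa(g)\in S$ for some $g\in L$. This is $I$.

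Restriction defines a map $X\to\Hom(\Gamma_i,\Aut(K_i))$. By Theorem~\ref{formula} it gives a homomorphism from $\pi_1(X)$ to the group $N^\sharp/N^+$ of $K_i$. On $\prod_jW_j$ this homomorphism is the projection to $W_i$. Composing with the retractions of Proposition~\ref{simple} splits off the product of the non-rigid $W_i$.
\end{proof}

\section{Computations for the Classical Groups}

From now on $K$ is simple and $S\ne1$.

Operators with commutator form $\omega$ give a representation of a central extension $\widetilde\Gamma$ of $\Gamma$ by scalars. We use the standard facts about such Heisenberg groups. The irreducible representations in which scalars act as themselves have dimension $m$, and any two differ by a character of $\Gamma$. If $(u,U)$ is one of them, then $\mathrm{End}(U)$ is the direct sum of the lines $\C u(\gamma)$ for $\gamma\in\Gamma/\rad\omega$. Conjugation by $\Gamma$ acts on these lines by distinct characters. So
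$$\cP=U(1)\,u(\widetilde\Gamma)$$
is the group of all unitary operators that commute with $u$ up to scalars, and $[\cP,\cP]=\mu_e$.

\begin{proposition}\label{typeA}
For an inner action on $SU(\ell)$ we have $W(K)=\mu_m/\mu_e$, and this group is a retract of $N^\sharp/N^+$.
\end{proposition}
\begin{proof}
After twisting, $\C^\ell=U^k$ with $k\ge2$, and $S$ consists of the block scalars $(z_1,\dots,z_k)$ with $\prod z_i=1$. The group $N^\sharp$ lies in the group $B$ of block monomial matrices of determinant $1$ with entries in $\cP$. For $g\in B$ with permutation $\pi$ and entries $P_i$, let $\Delta(g)=\mathrm{sgn}(\pi)\prod P_i$, as for the Dieudonn\'e determinant. This is a homomorphism
$$\Delta:B\to(\cP\cap SU(U))/\mu_e.$$

The Weyl elements are the matrices $\left(\begin{smallmatrix}0&P\\-P^{-1}&0\end{smallmatrix}\right)$ on two blocks, with $P\in\cP$. So $N^+\subset\ker\Delta$. Products of Weyl elements realize all permutations and all $d(P)=\diag(P,P^{-1})$. They therefore give $d(P)d(Q)d(QP)^{-1}=\diag([P,Q],1)$. Hence $N^+=\ker\Delta$.

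A block diagonal element of $B$ lies in $N$ exactly when $\prod P_i$ commutes with $u$, that is, when it is a scalar. So $\Delta(N)=\mu_m/\mu_e$.

The target of $\Delta$ is an abelian extension of $\Gamma/\rad\omega$ by $\mu_m/\mu_e$, and it remains to split it. If $\gamma$ has order $d$ in $\Gamma/\rad\omega$, rescale $u(\gamma)$ to an operator $P$ with $P^d=(-1)^{d-1}$. This scalar lies in $\mu_e$, since $d$ divides $e$. Conjugation multiplies $P$ by all $d$-th roots of unity, so its $d$ eigenvalues have equal multiplicities and $\det P=1$. Thus every element lifts to one of the same order, and the extension splits.
\end{proof}

Now suppose that $\omega$ takes values in $\{\pm1\}$, so that $m=2^d$. Let $\xi_i$ and $\eta_i$ act on the $i$-th factor of $\R^m=(\R^2)^{\otimes d}$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Let $\cQ$ be the group generated by these operators and $-1$. Using a symplectic basis of $\Gamma/\rad\omega$, we can take $U=\C^m$ with $u(\widetilde\Gamma)=\cQ$. In a spin group, $\zeta$ will denote the nontrivial element over the identity matrix.

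\begin{proposition}\label{typeBCD}
If $K=Sp(\ell)$, then $W(K)=1$. Suppose that $K=Spin(\ell)$, $\ell\ge5$, and that $\Gamma$ acts through orthogonal matrices. Then $W(K)=1$ if $m\le4$. If $m\ge8$, then $W(K)=\Z_2$, and this group is a retract of $N^\sharp/N^+$.
\end{proposition}
\begin{proof}
Let $V$ be the complex defining representation. Put $\epsilon=1$ in the orthogonal case and $\epsilon=-1$ in the symplectic case. Since $S$ is a maximal torus of the centralizer of $\widetilde\Gamma$, we have
$$V=V^S\oplus\bigoplus_{i=1}^r(U_i\oplus U_i^*),\qquad V^S=\bigoplus_{b\in A}V_b.$$
Here $r\geq 1$, and $S$ acts on the irreducible representations $U_i$ by independent weights $e_i$. The $V_b$ are irreducible, nondegenerate and pairwise non-isomorphic. After twisting, $U_i=U$, and we identify $U^*$ with $U=\C^m$.

Let $\cW$ be the group of operators on $U\oplus U^*$ generated by the $(P,\bar P)$ for $P\in\cP$ and by $\tau(x,y)=(y,\epsilon x)$. Then $\cW/U(1)=\cQ/\{\pm1\}\times\Z_2$. The image of $N$ lies in
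$$B=(\cW\wr\Sigma_r)\times\{\pm1\}^A.$$
Conjugation by $B$ permutes the root lines, so it preserves $N^+$. Let $\varepsilon_b\in B$ act as $-1$ on $V_b$ only. Modulo $S$, the Weyl elements have the following images in $B$.
\begin{enumerate}
\item[(i)] For the weights $\pm e_i\pm e_j$: the $B$-conjugates of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on $U_i\oplus U_j$, extended to the duals.
\item[(ii)] For the weights $\pm2e_i$: the elements $(P\tau)_i$ with $P\in\cQ$ and $P^T=-\epsilon P$. Indeed these $P$ span the root lines in $\Hom(U_i^*,U_i)$.
\item[(iii)] For the weights $\pm e_i$: the elements $(P_b\tau)_i\varepsilon_b$ for $b\in A$, where $P_b\in\cQ$ and $P_b^T=\epsilon P_b$.
\end{enumerate}
To see (iii), twist so that a given root line in $\Hom(V_b,U_i)$ is fixed. Then $U_i\oplus U_i^*\oplus V_b=V_b\otimes\R^3$, and the Weyl element acts as $\diag(1,-1,-1)\in SO(3)$.

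Suppose that the $P$ in (ii) affinely span the $\mathbb F_2$-vector space $\cQ/\{\pm1\}$. Then the elements (ii) and the circle generate $\cW$, and so $N^+$ maps onto $B$. The supposition holds for $\epsilon=-1$ and $d\le1$ by inspection. It also holds for $d\ge2$. Otherwise the quadratic form $P\mapsto P^2$ would be constant on an affine hyperplane, and its nondegenerate polar form would vanish on a hyperplane. This settles $Sp(\ell)$. It also shows that for $Spin(\ell)$ with $d\geq2$ the group $W(K)$ is generated by $\zeta$.

From here on $K=Spin(\ell)$. The preimage in $K$ of the unitary group of $\bigoplus U_i$ is $\{(g,t):t^2=\det g\}$, and $SU(U_i)$ is embedded with $t=1$. For $m$ even, $S$ consists of the pairs $((z_i),\prod z_i^{m/2})$.

\medskip\noindent\emph{The case $d=0$.} Here $\zeta\in S$. Modulo $S$, the elements (i) and (iii) generate all elements of $B$ of determinant $1$. So $N=N^+$.

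\medskip\noindent\emph{The case $d=1$.} Here $\zeta\notin S$, and $-1\in SU(U_1)$ lies in $\zeta S$. Let $J\in\cQ$ be skew. The group $N^+\cap L$ contains elements with images $(P)_1(P^{-1})_j$, for $P\in\cQ$ and $j>1$, and $(P_bJ)_1\varepsilon_b$, for $b\in A$. As $\ell\ge5$, one of them is not a scalar on $U_1$. Its commutator with a suitable element of $\cP\cap SU(U_1)$ is $-1\in SU(U_1)$. Hence this element and $\zeta$ lie in $N^+$.

Modulo $N^+\cap L$, every element of $N_L$ is therefore congruent to some $P\in\cP\cap SU(U_1)$. The values of $\kappa(P)$ lie both in $\{\pm1\}\subset SU(U_1)$ and in $S$. So they are trivial, and $P=\pm1\in N^+$.

\medskip\noindent\emph{The case $d=2$.} The group $K'=Spin(8)$ of $U_1\oplus U_1^*$ is admissible, and $\Gamma$ acts on it through $\cQ\subset SU(4)$. The commutator $-1\in SU(4)$ is trivial in the half-spin representation $\Lambda^{\rm even}U$. By triality, $K'$ falls under the case $d=0$. So $\zeta\in N^+$ by Lemma~\ref{sub}.

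\medskip\noindent\emph{The case $d\ge3$.} We construct a complement to $\zeta$ that contains $N^+$.

First, $\cQ$ has a lift $\sigma:\cQ\to Spin(m)$; compare \cite{Q}. The $(-1)$-eigenspace of each $\xi_i$ or $\eta_i$ has dimension $m/2\equiv0\pmod 4$, so its lifts are involutions. For generators with different indices these eigenspaces meet in the even dimension $m/4$, so the lifts commute. The commutators of the lifts of $\xi_i$ and $\eta_i$ are central. They are all equal, because permutations of the tensor factors lie in $SO(m)$. These are defining relations for $\cQ$, so $\sigma$ exists. The commutator $o=\sigma(-1)$ does not depend on $\sigma$.

Second, if $4$ divides $k$, then a lift of a subgroup $\cG\subset SO(k)$ to $Spin(k)$ extends to a lift of $\cG\wr\Sigma_l$ to $Spin(kl)$. Indeed the spin groups of orthogonal subspaces commute. Also, a sum of $k$ copies of the permutation representation has vanishing first and second Stiefel--Whitney classes.

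Let $B_0$ be the group of real orthogonal maps of $V^S$ that commute with $\widetilde\Gamma$ up to sign. The image of $\widetilde\Gamma$ on $V_b$ is extraspecial of real type, so it is $\cQ$ in a suitable basis. Choose the bases so that the matrix representations in each $B_0$-orbit differ by sign characters. Then $B_0\subset\cQ\wr\Sigma_A$. This gives a lift $\sigma$ of $B_0$ for which $\sigma(\varepsilon_b)$ is the element $o$ of $V_b$.

The real form of $U_i\oplus U_i^*$ is $\R^m\oplus\R^m$. On it, $\cW$ is generated by a circle and the finite group of matrices $\diag(P,\pm P)$, $P\in\cQ$, and these two groups meet in $\{\pm1\}$. Lift the circle into $S$, and lift the finite group by $\sigma\times\sigma$. The rotation by $\pi$ in the lifted circle is $-1\in SU(U_i)$, since $m/2$ is even. This equals $(o,o)$, because the diagonal $SO(m)$ lies in $SU(U_i)$. So the two lifts combine to a lift $\sigma$ of $\cW$.

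The $SU(2)$ of a root line of type (ii) acts on $\R^m\oplus\R^m$ by unit quaternions, and its Weyl element acts by the complex structure $\diag(P,-P)$. That Weyl element is therefore the exponential of $\frac\pi2\diag(P,-P)$ in the spin group. With $p=\exp(\frac\pi2P)\in Spin(m)$, it equals
$$(p,p^{-1})=(\sigma(P),\sigma(P)^{-1})\in\sigma(\cW).$$
Thus $\sigma(\cW)$ is the group generated by the lifted circle and the Weyl elements (ii). In particular it stays the same if we twist and repeat the construction with $V_b$ in place of $U$. After such a twist, a Weyl element of type (iii) is the rotation by $\pi$ on the sum of the second copy of $\R^m$ and the real form of $V_b$. So it equals $(o,o)\in\sigma(\cW)\sigma(B_0)$.

We now have a lift $\sigma$ of $B'=(\cW\wr\Sigma_r)\times B_0$ whose image contains $S$ and the Weyl elements (ii) and (iii). The Weyl elements (i) are conjugate to each other modulo $S$, and they map to transpositions in $\Sigma_r$. After changing $\sigma$ by the sign character of $\Sigma_r$ if necessary, we get $N^+\subset\sigma(B')$. The preimage of $B'$ in $K$ is $\sigma(B')\times\langle\zeta\rangle$, and it contains $N^\sharp$. Projection to $\langle\zeta\rangle$ shows that $W(K)=\Z_2$ and gives the retraction.
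\end{proof}

\begin{proposition}\label{outerA}
If $K=SU(\ell)$ and the action is not inner, then $W(K)=1$.
\end{proposition}
\begin{proof}
Choose a basis of $\Gamma$ whose first element acts through an antiunitary operator $j$ on $V=\C^\ell$ and whose other elements act through unitary operators. Rescale the latter so that they commute with $j$. Together with $j^2$ they then commute up to sign. So they give a representation of $\widetilde\Gamma_0$, where $\Gamma_0\subset\Gamma$ is the subgroup acting by inner automorphisms. Take $U$ and $\cQ$ for $\Gamma_0$, with $j^2$ acting trivially on $U$.

The centralizer of $\widetilde\Gamma_0$ and $j$ in $U(\ell)$ is a product of orthogonal, unitary and symplectic groups, and its elements have real determinant. So $S$ is a maximal torus of it, and
$$V=V^S\oplus\bigoplus_{i=1}^r(U_i\oplus jU_i),\qquad V^S=\bigoplus_{b\in A}V_b.$$
Here $S$ has weight $e_i$ on $U_i$, the $U_i$ and $V_b$ are irreducible under $\widetilde\Gamma_0$, and the centralizer on $V^S$ is $\{\pm1\}^A$. After twisting, $U_i\oplus jU_i=U\oplus U$ with $j(x,y)=(\bar y,\bar x)$. Modulo $S$, an element of $N_L$ acts on each $U\oplus U$ by a pair $(P,\pm P)$ with $P\in\cQ$, and it acts on $V^S$ by signs.

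The weight $2e_i$ gives the Weyl elements $\left(\begin{smallmatrix}0&P\\-P^{-1}&0\end{smallmatrix}\right)$, so $(P,P^{-1})_i\in N^+$. As in (iii) above, the weight $e_1$ gives a Weyl element that acts on $V^S$ by $\varepsilon_b$. Multiplying it by a Weyl element of $2e_1$, we find that
\begin{equation}\label{signs}
N^+\cap L\to\{\pm1\}^A\ \text{ is onto.}
\end{equation}

So it is enough to consider elements of $N_L$ that are trivial on $V^S$. If $m\ge2$, the pairs $(P,P^{-1})$ generate all pairs $(P,\pm P)$, by the commutator identity in Proposition~\ref{typeA}. If $m=1$, the determinant shows that such an element is, modulo $S$, a product of terms $(1,-1)_i(1,-1)_k$. Such a term lies in $N(K')$ for $K'=SU(U_i\oplus U_k)\times SU(jU_i\oplus jU_k)$. We have $W(K')=1$ by Lemma~\ref{sub}(1) and Proposition~\ref{typeA}.
\end{proof}

In particular, $W(K)=1$ for every non-rigid action on $SU(6)$, and for every non-rigid action on $Spin(\ell)$ with $9\le\ell<16$. We will use these two facts and Lemma~\ref{sub}(2) without comment.

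\section{Computations for the Exceptional Groups}

It remains to treat the five exceptional groups and the \emph{triality} actions on $Spin(8)$, whose image in the outer automorphism group has order $3$. Any other action on $Spin(8)$ preserves one of the three $8$-dimensional representations and is covered by Proposition~\ref{typeBCD}.

Choose a maximal torus $T\supset S$ and simple roots $\alpha_i$ for which a generic vector of $\fs$ is dominant. Let $\varpi_i$ be the fundamental weights. The diagram $E_r$ is the chain $1,3,4,\dots,r$ with $2$ joined to $4$. A set of nodes $\Theta'$ defines a simply connected subgroup $K_{\Theta'}$. Let $\Theta$ be the set of nodes of $L$, and put $H=[L,L]=K_\Theta$. The group $F=H^\Gamma$ is finite.

Each $\gamma$ fixes the dominant vector, so it acts as a diagram automorphism followed by conjugation by an element of $L$. Hence $\Theta$ is $\Gamma$-stable, and $K_{\Theta'}$ is admissible for every $\Gamma$-stable $\Theta'\supset\Theta$. If the action is inner, then $L=SH$. In that case we twist so that $\gamma$ is conjugation by an element $x_\gamma\in H$. The commutators of the $x_\gamma$ lie in $Z(K)$.

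Suppose that $\Theta$ is empty. Then $L=T$, $S$ and $N_L$ are the products of the corresponding groups for the $K_O$, where $O$ runs over the orbits of nodes. Each $K_O$ is a product of copies of $SU(2)$. So $W(K_O)=1$, and $W(K)=1$. From now on $\Theta$ is nonempty.

\begin{lemma}\label{list}
One of the following holds.
\begin{enumerate}
\item The action is inner and the $x_\gamma$ commute. Then $H$ has type $B_3$ (in $F_4$), $D_4$, $D_6$, $D_7$, $E_6$ or $E_7$.
\item The action is inner and the $x_\gamma$ do not commute. Then either $K=E_6$ and $\Theta=\{1,3,5,6\}$, or $K=E_7$ and $\Theta$ is $\{2,5,7\}$, $\{2,3,4,5,7\}$, $\{1,2,3,4,5,7\}$ or $\{2,\dots,7\}$.
\item $K=E_6$, the action is not inner, and $\Theta$ is $\{1,3,5,6\}$, $\{3,4,5\}$, $\{2,3,4,5\}$ or $\{1,3,4,5,6\}$.
\item The action is a triality action and $H=SU(2)^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Commuting elements of $SU(k)$ or $Sp(k)$ lie in a torus, so $H$ has no such factor. If $H$ has type $D_5$, it lies in $K_{\{1,\dots,6\}}=E_6$. The circle $S'$ then has weights of multiplicities $1,16,10$ on the $27$-dimensional representation. So no element inverts it, which contradicts the existence of Weyl elements.

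(2) Now $Z(K)\subset H$. So $\Theta\supset\{1,3,5,6\}$ in $E_6$, or $\Theta\supset\{2,5,7\}$ in $E_7$. The $x_\gamma$ act irreducibly in each factor $SU(k)$ of $H$. Hence such a factor contains one of these nodes, and $k^2$ is the index of the radical of the commutator form. So $k$ is a power of $|Z(K)|$ and is the same for all such factors. This leaves the sets listed.

(3) For an inner action on $SU(3)$, the set $\Theta$ contains both nodes or neither, because the blocks in Proposition~\ref{typeA} have equal size. This applies to the nodes $\{1,3\}$ if $4\notin\Theta$, and to the nodes $\{2,4\}$ if $3,5\notin\Theta$. Apart from the sets listed, it leaves $\{1,2,3,5,6\}$, $\{1,2,4,6\}$ and $\{2,4\}$. The first two give weights $\alpha$ and $3\alpha$, contrary to Proposition~\ref{roots}(1). The last is impossible in $K_{\{2,3,4,5\}}=Spin(8)$, where the $U_i$ have dimension a power of $2$.

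(4) The only alternative is the central node, which again gives weights $\alpha$ and $3\alpha$.
\end{proof}

We begin with the four cases in which $(K,H)$ has type
$$(D_4,3A_1),\qquad(E_6,A_5),\qquad(E_7,D_6),\qquad(E_8,E_7).$$
Here $S$ is the circle of the highest root subgroup $R\cong SU(2)$, and $H=Z_K(R)$. We have $\Phi=\{\pm\alpha,\pm2\alpha\}$, where $\alpha$ identifies $S$ with $U(1)$ and $\fk_{2\alpha}$ is a line. As a representation of $H$, the space $\fk_\alpha$ is respectively $(\C^2)^{\otimes3}$, $\Lambda^3\C^6$, a half-spin representation, and the representation of dimension $56$. The element $z=-1\in R$ generates $S\cap H$. We twist so that $\Gamma$ acts trivially on $\fk_{2\alpha}$, and hence on $R$.

\begin{lemma}\label{highest}
In these four cases, every character $\chi$ of $\Gamma$ on $\fk_\alpha$ satisfies $\chi^2=\kappa(h)$ for some $h\in N^+\cap H$, and so $\chi^4=1$. Moreover $N=N^+F$.
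\end{lemma}
\begin{proof}
The Weyl element of the root line with character $\chi$ acts on $\cA$ by $y\mapsto\chi^{-2}y^{-1}$. The Weyl element of $\fk_{2\alpha}$ acts by $y\mapsto y^{-1}$. Their product lies in $L=SH$ and is the translation by $\chi^2$. Since $\kappa(h)\in\langle z\rangle$ for $h\in N\cap H$, the first statement follows.

For the second, it suffices to show that the $\chi^2$ generate $\kappa(N_L)\subset\Hom(\Gamma,\langle z\rangle)$, because the kernel of $\kappa$ on $N_L$ is $SF$. Suppose they do not. Then there are $\gamma\in\Gamma$ and $g\in H$ with $\gamma(g)=zg$ and $\chi(\gamma)^2=1$ for all $\chi$. Since $\fk_{\pm\alpha}$ generate $\fk\otimes\C$, the element $\gamma$ acts on $K$ as an involution. It anticommutes with $g$ on $\fk_\alpha$, so its trace there is zero. If it is inner, it is conjugation by some $x\in H$ that is conjugate to $zx$ and satisfies $x^2\in Z(K)$. We rule out each case.

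\smallskip\noindent\emph{$K=D_4$.} The involution is inner. Each component of $x\in SU(2)^3$ has trace zero, so $x^2=z\notin Z(K)$.

\smallskip\noindent\emph{$K=E_6$.} If $\gamma$ is inner, then $x\in SU(6)$ has eigenvalues $\pm\lambda$, each three times, with $\lambda^2\in\mu_3$. This gives $\det x=-1$. If $\gamma$ is outer, its fixed group in $SU(6)$ is $Sp(3)$ or $SO(6)$. Under $Sp(3)$, the space $\Lambda^3\C^6$ has irreducible summands of dimensions $14$ and $6$, so the trace is not zero. Under $SO(6)$ it has two non-isomorphic irreducible summands, which are paired by the bracket into $\fk_{2\alpha}$. So $\gamma$ has the same sign on both, and again the trace is not zero.

\smallskip\noindent\emph{$K=E_7$.} Both $z$ and the generator of $Z(K)$ act as $-1$ on $\R^{12}$. So $x$ has trace zero on $\R^{12}$. If $x^2=1$, its $(-1)$-eigenspace has dimension divisible by $4$, which is impossible. Otherwise $x$ is a complex structure on $\R^{12}$. Up to an overall sign it acts on the summand $\Lambda^k\C^6$ of the spinors by $i^{k-3}$. Its square is trivial on $\fk_\alpha$, so $\fk_\alpha$ is the odd part, and the trace is $\pm(20-12)$.

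\smallskip\noindent\emph{$K=E_8$.} A noncentral involution of $E_7$ has centralizer $Spin(12)\cdot SU(2)$, under which $\fk_\alpha$ has irreducible summands of dimensions $24$ and $32$. So the trace of $x$ is $\pm8$ or $\pm56$.
\end{proof}

For $(D_4,3A_1)$, the group $F$ is isomorphic to a finite fixed group of an action on $SU(2)$, which is $\{\pm1\}$. So $F=\langle z\rangle$ and $W(K)=1$.

For $(E_6,A_5)$, the elements of $F\subset SU(6)$ square to $1$, by the description of the centralizer in Proposition~\ref{outerA}. One that is different from $1$ and $z$ has eigenspaces of dimensions $2$ and $4$. These define $\Gamma$-stable subgroups $SU(2)$ and $SU(4)$. The centralizer of this $SU(2)$ in $K$ is an admissible $SU(6)$ containing $S$ and $SU(4)$. So $-1\in SU(4)$ lies in $N^+$. Hence $F\subset N^+$ and $W(K)=1$.

\begin{lemma}\label{special}
For a special action, the circle $S$ of Definition~\ref{def} is a maximal torus of $K^\Gamma$, and $f\in N\setminus N^+$.
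\end{lemma}
\begin{proof}
No root of $H$ is trivial on $T_H[2]$, and $f$ inverts $T_H$. So $F_0$ has finite centralizer in $H$, which gives the first claim. Clearly $f\in F\subset N$.

Let $\beta$ be a root of $ST_H$ occurring in $\fk_\alpha$, and let $\beta'=f\beta$. Then $\beta+\beta'$ is the root of $R$, so $\beta$ and $\beta'$ define a subgroup $SU(3)\supset R$. The planes $\fk_\beta\oplus\fk_{\beta'}$ are $\Gamma$-stable and span $\fk_\alpha$. Hence each root line $a\subset\fk_\alpha$ lies in one of them. The product of $w_a$ with the Weyl element of $R$ lies in this $SU(3)$ and centralizes the regular circle $S$. It therefore lies in $ST_H$. Thus $N^+\subset RT_H$, so $N^+$ centralizes $T_H$. The element $f$ does not.
\end{proof}

\begin{proposition}\label{E7}
Let $K=E_7$ and $H=Spin(12)$. If the $x_\gamma$ do not commute, then $W(K)=1$. If they commute, then the action is special, $W(K)=\Z_2$, and this group is a retract of $N^\sharp/N^+$. In the commuting case, moreover, every $g\in H$ with $\kappa(g)\in Z(H)$ is congruent modulo $N^+\cap H$ to an element $g'$ with $\kappa(g')\in\langle\zeta\rangle$.
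\end{proposition}
\begin{proof}
Since $F$ is finite, $\R^{12}=\bigoplus_{b\in A}V_b$, where the $V_b$ are distinct and absolutely irreducible of dimension $m\in\{1,2,4\}$. Call a sum $V'$ of some of the $V_b$ \emph{even} if it has even dimension and $\widetilde\Gamma$ acts on it with determinant $1$. The group $F$ consists of the lifts of the maps that are $-1$ on an even $V'$ and $1$ on its complement. An even $V'$ cannot have dimension $2$ or $10$, since $F$ is finite.

Let $V'$ be even of dimension $8$. Then $\Gamma$ preserves both factors $SU(2)$ of the spin group of the complement. The centralizer in $K$ of one of them is an admissible $Spin(12)$ containing $S$ and $Spin(V')$. So the centre of $Spin(V')$ lies in $N^+$. Since $z\in S$, we conclude:
\begin{quote}
$(*)$ If there is an even $V'$ of dimension $4$, then $N^+$ contains every element of $F$ whose $(-1)$-eigenspace has dimension divisible by $4$.
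\end{quote}

If $m=4$, each $V_b$ is even, because $\cQ\subset SO(4)$. So $F\subset N^+$.

If $m=2$, the six characters $\det V_b$ factor through $\Gamma/\rad\omega=\Z_2^2$. Two of them coincide, so $(*)$ applies. Let $x\in F$ have eigenspaces of dimension $6$. Its centralizer in $K$ is $Spin(6)\cdot Spin(6)\cdot R$, which is obtained by deleting node $4$ from the extended diagram. Deleting node $2$ instead shows that $Spin(6)\cdot Spin(6)\cdot S$ lies in the image of a group $K'=SU(8)$. This image contains the $x_\gamma$, so $K'$ is admissible. Some commutator maps to $-1\in SO(6)$ and so has order $4$ in $SU(4)$. Hence $m=e=4$ for $K'$, and $W(K')=1$. As $x$ is central in one of the groups $SU(4)$, it lies in $N^+$. Again $F\subset N^+$.

Now let $m=1$, which means that the $x_\gamma$ commute. Then $F/\langle\zeta\rangle$ is a binary code of length $12$ with no word of weight $2$. Its dual is spanned by the images of $z$ and the $x_\gamma$, which belong to the code. The group $F$ preserves each root line, and the root lines generate $\fk\otimes\C$. So commutators in $F$ lie in $Z(K)\cap\langle\zeta\rangle=1$, and any two words are orthogonal. Thus the code is self-dual.

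By Pless \cite{P} there is, up to permutation of coordinates, only one self-dual binary code of length $12$ without words of weight $2$. It is spanned by the words with supports $\{2i-1,2i,2j-1,2j\}$ and $\{1,3,\dots,11\}$. The former lift to generators of $T_H[2]$ for the standard torus, and the latter lifts to an element $f$. So $F=F_0$, and the action is special. By $(*)$ we have $T_H[2]\subset N^+$. Lemmas~\ref{highest} and~\ref{special} now give $W(K)=\Z_2$.

Let $\kappa(g)\in Z(H)$, and suppose that its image $t:\Gamma\to\{\pm1\}\subset SO(12)$ is nontrivial. If $t(\gamma)=-1$, then $x_\gamma$ has trace zero, so $x_\gamma^2=\zeta$. Since $\zeta$ acts as $-1$ on $\fk_\alpha$, this gives $\chi^2(\gamma)=-1$ for any $\chi$ as in Lemma~\ref{highest}. A sign character that is $-1$ wherever $t$ is $-1$ equals $t$. So $\chi^2=t$, and we can take $g'=gh$ with $h$ from that lemma.

Such an element $g'$ lifts a diagonal matrix, and $\zeta\in N^+$. By Proposition~\ref{roots}(2), $N^\sharp/N^+$ is therefore an elementary abelian $2$-group. So it retracts onto $W(K)$.
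\end{proof}

\begin{proposition}\label{E8}
Let $K=E_8$ and $H=E_7$. Then $W(K)=\Z_2$ if the action is special, and $W(K)=1$ otherwise.
\end{proposition}
\begin{proof}
The group $F$ preserves each root line, so it is abelian. It contains the $x_\gamma$, so it fixes no nonzero vector in the Lie algebra $\fh$ of $H$. Lemma~\ref{highest}, applied to a tuple that generates $F$, shows that the exponent of $F$ divides $4$. The $56$ characters of $F$ on $\fk_\alpha$ are distinct and are all $-1$ on $z$. So $|F|\ge112>4^3$, and $F[2]$ has rank at least $4$.

Suppose that $W(K)\ne1$. By Lemma~\ref{highest} there is a character $\theta\ne1$ of $F$ that is trivial on $F\cap N^+$. Let $\theta$ be any such character.

Let $x\in F[2]\setminus\langle z\rangle$. Then $Z_H(x)=Spin(12)\cdot R_x$ for a root subgroup $R_x\cong SU(2)$ whose centre is generated by $x$ or $zx$. The group $F$ acts on the Lie algebra of $R_x$ without fixed vectors, hence through a Klein four group. The kernel $F_x$ of this action lies in $Spin(12)$.

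The group $Spin(12)\cdot R_x\cdot R$ is the image of $Spin(12)\times Spin(4)$ under a map $Spin(16)\to E_8$. This $Spin(16)$ is admissible. Its nontrivial $S$-weight spaces in $\C^{16}$ have dimension $2$, so $m=2$. Proposition~\ref{typeBCD} gives $F_x\subset N^+$. Thus $\theta$ is one of the three characters of order $2$ that occur in the Lie algebra of $R_x$.

The eigenspace $\fh_\theta$ is abelian, since its brackets are fixed by $F$. It is the Lie algebra of $T_\theta=Z_H(\ker\theta)^0$, which is therefore a torus. We have just seen that $T_\theta$ contains a circle of each $R_x$. Hence
$$F[2]\subset T_\theta\langle z\rangle.$$
So $\dim T_\theta\ge3$. Apply Lemma~\ref{list}(1) to generators of $\ker\theta$ in $H$. It shows that either $T_\theta$ is a maximal torus, or it has dimension $3$ and its centralizer has type $D_4$. In the latter case the centre of that centralizer is $T_\theta$, because the circles of $K_{\{1,\dots,5\}}$ and $K_{\{2,\dots,6\}}$ contain generators of $Z(Spin(8))$. Then $z\in T_\theta$ and $F[2]$ has rank at most $3$, a contradiction.

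So $T_H=T_\theta$ is a maximal torus. The group $\ker\theta$ centralizes it, and any $f\in F\setminus\ker\theta$ inverts it. Hence $\ker\theta\subset T_H[2]$. Conversely, $T_H[2]$ commutes with $F$ and so lies in $F$. Thus $F=F_0$ and $\ker\theta=T_H[2]=F[2]$. In particular $\theta$ is unique, so $W(K)=\Z_2$.

The $63$ positive roots of $E_7$ have distinct nontrivial restrictions to $T_H[2]$. Each plane $\fh_\beta\oplus\fh_{-\beta}$ carries both extensions of that restriction to $F$. Together with $\theta$, these are all $127$ nontrivial characters of $F/\langle z\rangle$. Since $\fh^\Gamma=0$, the $x_\gamma$ generate $F/\langle z\rangle$, and the action is special. The converse follows from Lemma~\ref{special}.
\end{proof}

No retraction is needed for $E_8$, since there $N^\sharp=N$. The remaining cases use two reductions.

\begin{lemma}\label{adjacent}
Suppose that $\Gamma$ fixes every node outside $\Theta$. For such a node $j$, let $S_j$ be the circle $S'$ of $K_{\Theta\cup\{j\}}$. Then $L=SH$ and $S\cap H=\prod_j(S_j\cap H)$, where only the nodes adjacent to $\Theta$ contribute. If $\Theta'\supset\Theta$ contains these nodes and $W(K_{\Theta'})=1$, then $W(K)=1$.
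\end{lemma}
\begin{proof}
We have $S=Z(L)^0=\prod S_j$. The group $H$ is the common kernel in $L$ of the $\varpi_i$ with $i\notin\Theta$, and such a $\varpi_i$ is trivial on $S_j$ for $j\ne i$. This gives the product formula. If $j$ is not adjacent to $\Theta$, then $K_{\Theta\cup\{j\}}=H\times SU(2)$, so $S_j\cap H=1$. It follows that $N\cap H\subset N(K_{\Theta'})$.
\end{proof}

\begin{lemma}\label{vector}
Let the action be inner, and let $H_1=Spin(2k)$ be a factor of $H$. Suppose that $H_1$ is the standard subgroup of a group $K'=Spin(2k+2)$ whose image in $K$ is normalized by $T$ and commutes with the other factors of $H$.
\begin{enumerate}
\item If $g\in H_1$ and $\kappa(g)\in\langle\zeta\rangle$, then $g\in N^+$.
\item Every homomorphism $\Gamma\to\langle\zeta\rangle$ that kills the elements acting trivially on $H_1$ is $\kappa(g)$ for some $g\in H_1$.
\item If $k$ is odd, $g\in H_1$ and $\kappa(g)\in Z(H_1)$, then $\kappa(g)\in\langle\zeta\rangle$.
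\end{enumerate}
\end{lemma}
\begin{proof}
The group $K'$ is admissible, and $\Gamma$ acts trivially on the last two coordinates. So $m=1$ and $\zeta\in S'=Spin(2)$, which gives (1). The representation $\R^{2k}$ is the sum of a set $A$ of distinct sign characters whose product is $1$. A lift of $\varepsilon_b\varepsilon_{b'}$ has coboundary $bb'$, which gives (2). In (3), the image $t$ of $\kappa(g)$ in $\{\pm1\}$ satisfies $tA=A$. If $t\ne1$, then the product of the elements of $A$ is $t^k=t$, a contradiction.
\end{proof}

\begin{proposition}\label{rest}
In all the remaining cases of Lemma~\ref{list}, $W(K)=1$.
\end{proposition}
\begin{proof}
In each case we show that $N_L\subset N^+$. For inner actions it suffices to consider $g\in H$ with $\kappa(g)\in S\cap H\subset Z(H)$.

\medskip\noindent\emph{Type $B_3$ in $F_4$.} The group $L$ lies in an admissible subgroup $Spin(9)$.

\medskip\noindent\emph{$\Theta=\{1,3,5,6\}$ in $E_6$, and $\Theta=\{2,5,7\}$ in $E_7$.} Adding the adjacent nodes gives $SU(6)$. Apply Lemma~\ref{adjacent}.

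\medskip\noindent\emph{Types $D_4$ and $D_4+A_1$, inner action.} Apply Lemma~\ref{vector} to $H_1=Spin(8)$ in $K_{\{1,\dots,5\}}$. By Lemma~\ref{adjacent}, $S\cap H=\langle\zeta\rangle(S_6\cap H)$.

If $\gamma$ acts trivially on $H_1$, then it acts trivially on $H$. Indeed, in type $D_4+A_1$ the group $Z(K)$ projects injectively to $H_1$. So $x_\gamma$ commutes with all the $x_{\gamma'}$, and its component in $SU(2)$ is central.

By Lemma~\ref{vector}(1) and (2), we can therefore multiply $g$ by an element of $N^+\cap H$ so that $\kappa(g)\in S_6$. Then $g\in N(K_{\Theta\cup\{6\}})$, and $K_{\Theta\cup\{6\}}$ is $Spin(10)$ or $Spin(12)$.

\medskip\noindent\emph{Type $D_5+A_1$ in $E_7$.} The extended diagram gives a subgroup $K'=Spin(12)$ containing $H_1=Spin(10)$ and $S=Spin(2)$. Write $g=(g_1,q)\in H_1\times SU(2)$. By Lemma~\ref{vector}(3) and (1) we have $g_1\in N^+$, so $\kappa(q)\in S$.

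Let $\alpha_0$ be the lowest root. The relation among the coroots gives
$$\alpha_7^\vee(-1)=\alpha_0^\vee(-1)\alpha_3^\vee(-1)\alpha_5^\vee(-1).$$
So $-1\in SU(2)$ is a central element of $K'$ different from $\zeta$, and hence it is not in $S$. Therefore $\kappa(q)=1$, and $q=\pm1\in Z(K')\subset N^+$.

\medskip\noindent\emph{Type $D_6$ in $E_8$.} By Proposition~\ref{E7}, applied to $K_{\{1,\dots,7\}}$, we may assume that $\kappa(g)\in\langle\zeta\rangle$. Then apply Lemma~\ref{vector}(1) with $K'=K_{\{2,\dots,8\}}$.

\medskip\noindent\emph{Type $D_7$ in $E_8$.} Apply Lemma~\ref{vector}(3) and (1) with the $Spin(16)$ given by the extended diagram.

\medskip\noindent\emph{Type $E_6$.} By Lemma~\ref{adjacent} we may take $K=E_7$. We have $\kappa(g)^3=1$. A Weyl element $w$ inverts the circle $S$, so $[g,w]\in N^+\cap L$ has coboundary $\kappa(g)^2$. Thus $g[g,w]\in SF$. The group $F$ contains the $x_\gamma$, so it is not central in $H$. It is therefore generated by its noncentral elements, and it suffices to treat one of these, say $x$.

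The group $Z_H(x)$ is connected and contains the $x_\gamma$, so its centre is finite. Its type is then $A_5+A_1$ or $3A_2$. In the first case the commutators in $SU(6)$ are $\pm1$. The irreducible summands of $\C^6$ then have dimension a power of $2$, so $F$ is infinite, which is impossible.

Hence $Z_H(x)=SU(3)^3/\mu_3$, and $x$ comes from the centre of the first two factors. The roots of $E_7$ orthogonal to the third factor define an admissible $SU(6)$ that contains $S$ and the first two factors. So $x\in N^+$.

\medskip\noindent\emph{$\Theta=\{3,4,5\}$ or $\{2,3,4,5\}$ in $E_6$, outer action.} Let $\delta:\Gamma\to\{\pm1\}$ be the character that detects outer automorphisms, and let $\psi=\varpi_1-\varpi_6$. The roots orthogonal to $\psi$ form a system of type $D_5$. They define a $\Gamma$-stable group $K'Z'\supset L$, where $K'=Spin(10)$ is the kernel of $\psi$ and $Z'$ is a central circle on which $\psi(u)=u^4$. Outer elements of $\Gamma$ invert $\psi$ and $Z'$. Hence $S\subset K'$, and $\psi(g)=\pm1$ for $g\in N_L$. If $\psi(g)=1$, then $g\in N(K')\subset N^+$.

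Let $\Theta=\{3,4,5\}$. For $K_{\{1,3,4,5,6\}}=SU(6)$ we have $r=m=1$ in the notation of Proposition~\ref{outerA}. On $L\cap SU(6)$, the character $\psi$ is the inverse of the determinant on $V^S$. By \eqref{signs} it takes the value $-1$ on $N^+\cap L$. So $N_L\subset N^+$.

Let $\Theta=\{2,3,4,5\}$. For $K'$ we have $r=m=1$, and $V^S$ is the sum of a set $A$ of eight distinct sign characters. Their product is $\delta$, because outer elements invert $Z(K')$. Suppose that $\psi(g)=-1$, and write $g=g'u$ with $g'\in K'$ and $u\in Z'$. Then $u^2$ generates $Z(K')$, so $\kappa(g')$ acts on $V^S$ by the scalar character $\delta$. Hence $\delta A=A$, and the product of the elements of $A$ is $\delta^4=1$. This is a contradiction, so $\psi(g)=1$.
\end{proof}

This completes the proof of Proposition~\ref{simple}, and with it that of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
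Part (1) is immediate from Theorem~\ref{main}.

In the first case of (2), $X$ is the quotient of $SO(\ell)$ by its diagonal subgroup, by Proposition~\ref{component}. In the second case $S\ne1$. If $\ell\le4$, the tuple then lies in a torus, so $X$ is the trivial component. If $\ell\ge5$, then $m=1$ and $\zeta\in S$, so $W(K)=1$ and $I=\Z_2^n$.

For (3), use the notation of Proposition~\ref{typeA}. The product of the block scalars identifies $Z(L)/S$ with $\mu_m$, and it sends $c\in\mu_\ell$ to $c^{\ell/m}$. The central coboundaries in $L/S$ are the characters by which $\Gamma$ acts on the products $\prod P_i\in\cP$. These are exactly the characters that are trivial on $\rad\omega$.

For (4), if $n\le3$ then $\Gamma/\rad\omega\cong\Z_e^2$. So $m=e$, and in particular $m\le2$ for spin groups. There are also no special actions. For $n=4$, let the generators act on $\C^4\otimes\C^2$ by $\xi_1,\eta_1,\xi_2,\eta_2$ on the first factor. Then $m=4$ and $e=2$, so the kernel is $\Z_2$.
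\end{proof}

\begin{thebibliography}{AGG}

\bibitem[ACG]{ACG} A. Adem, F. R. Cohen and J. M. G\'omez, \emph{Commuting elements in central products of special unitary groups}, arXiv:0905.2895.

\bibitem[AG]{AG} A. Adem and J. M. G\'omez, \emph{On the structure of spaces of commuting elements in compact Lie groups}, arXiv:1203.5439.

\bibitem[AGG]{AGG} A. Adem, J. M. G\'omez and S. Gritschacher, \emph{On the second homotopy group of spaces of commuting elements in Lie groups}, arXiv:2009.09045.

\bibitem[B]{B} T. Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. 7 (2007).

\bibitem[BFM]{BFM} A. Borel, R. Friedman and J. W. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. 157 (2002).

\bibitem[BT]{BT} A. Borel and J. Tits, \emph{Compl\'ements \`a l'article ``Groupes r\'eductifs''}, Publ. Math. IH\'ES 41 (1972).

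\bibitem[Gi]{Gi} P. Gille, \emph{Le probl\`eme de Kneser--Tits}, Ast\'erisque 326 (2009).

\bibitem[Go]{Go} W. M. Goldman, \emph{Topological components of spaces of representations}, Invent. Math. 93 (1988).

\bibitem[GPS]{GPS} J. M. G\'omez, A. Pettet and J. Souto, \emph{On the fundamental group of $\Hom(\Z^k,G)$}, Math. Z. 271 (2012); arXiv:1006.3055.

\bibitem[HW]{HW} R. Hazrat and A. R. Wadsworth, \emph{$SK_1$ of graded division algebras}, arXiv:0812.3433.

\bibitem[KS]{KS} V. G. Kac and A. V. Smilga, \emph{Vacuum structure in supersymmetric Yang--Mills theories with any gauge group}, arXiv:hep-th/9902029.

\bibitem[P]{P} V. Pless, \emph{A classification of self-orthogonal codes over $GF(2)$}, Discrete Math. 3 (1972), 209--246.

\bibitem[Q]{Q} D. Quillen, \emph{The mod 2 cohomology rings of extra-special 2-groups and the spinor groups}, Math. Ann. 194 (1971).

\bibitem[T]{T} J. Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. 9 (1966).

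\bibitem[TS]{TS} E. Torres-Giese and D. Sjerve, \emph{Fundamental groups of commuting elements in Lie groups}, arXiv:math/0609375.

\bibitem[Y]{Y} J. Yu, \emph{Twisted root system of a $(*)$-subgroup}, arXiv:1805.06330.

\end{thebibliography}

\end{document}
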